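\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\As}{\mathcal{A}_{\Ss}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title[Bergman projectors for arbitrary radial measures]{Sparse domination and weights in trees with arbitrary radial measures}
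\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise sparse domination, with an absolute constant, for the harmonic Bergman projector of every finite radial measure on a radial tree. No doubling, decay or monotonicity condition is imposed on the measure. In the same generality we characterize the weights $w$ for which the projector is bounded on $L^p(w)$, and we obtain weak type, $\Hone$ and $\BMO$ estimates. The Bekoll\'e-Bonami condition is always sufficient. It is necessary for rapidly decaying measures, but not for slowly decaying ones.
\end{abstract}

\maketitle

\section*{Introduction}

Infinite trees serve as discrete models of the hyperbolic disk, and harmonic Bergman spaces on them have been studied since \cite{CCPS}. We consider a tree $\X$ with origin $o$ that is \emph{radial}: every vertex at distance $n$ from $o$ has $q_n\ge2$ children. The sequence $(q_n)$ may be unbounded. A measure $\mu$ on $\X$ is \emph{radial} if the mass $\mu(x)$ of a vertex is positive and depends only on its distance $|x|$ from $o$. When $\mu$ is finite, the Bergman projector $\Proj$ is the orthogonal projection of $L^2(\mu)$ onto its harmonic functions. We write $K$ for its kernel and $\Proj^+$ for the operator with kernel $|K|$.

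The mapping properties of $\Proj$ have been studied for the measures
$$
\mu_\alpha(x)=(q_0q_1\cdots q_{|x|-1})^{-\alpha},\qquad \alpha>1 .
$$
De Mari, Monti and Vallarino \cite{DMV} proved $L^p$ and weak $(1,1)$ bounds on homogeneous trees, and raised the question of general radial decreasing measures. Conde-Alonso, De Mari, Monti, Rizzo and Vallarino \cite{CDMRV} allowed unbounded branching. They bounded $\langle\Proj f_1,f_2\rangle$ by a sparse form plus an additional form coupling sibling sectors, and proved weighted and endpoint estimates.

The closest result to ours is the recent one of Conde-Alonso, Monti and Rizzo \cite{CMR}. To the sector $S_x$, made of $x$ and its descendants, they add the pruned sector $U_x=S_x\setminus\{x\}$. Let $\Q$ be the family of all sectors and pruned sectors, and for $\Ss\subseteq\Q$ put
$$
\As f=\sum_{Q\in\Ss}\avg{f}{Q}1_Q,\qquad \avg fQ=\frac1{\mu(Q)}\int_Qf\,d\mu .
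$$
For $\mu_\alpha$, on trees hanging from a boundary point, they show that $|\Proj f|\lesssim\mathcal A_\Q|f|$. They also show that $\mathcal A_\Q$ is comparable to the operator obtained from $\Proj$ by taking absolute values scale by scale, and they treat the related projector of \cite{OS}. This approach needs the whole of $\Q$ to be a Carleson family. That fails for slowly decaying measures, and then $\mathcal A_\Q$ is unbounded on every $L^p$.

Our first result removes all assumptions on the radial measure. A family $\Ss$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\Ss$, with $\mu(E_Q)\ge\frac12\mu(Q)$. In Theorems \ref{thA}--\ref{thD}, $\X$ is any radial tree and $\mu$ is any finite radial measure.

\begin{ltheorem}\label{thA}
For every $f\in L^1(\mu)$ there is a sparse family $\Ss\subseteq\Q$ such that
$$
|\Proj f|\le\Proj^+|f|\le384\,\As|f|\qquad\text{on }\X .
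$$
\end{ltheorem}

The uniformity is new even for $\mu_\alpha$, since the constant does not degenerate as $\alpha\to1$. The disk behaves differently. There the holomorphic Bergman projection of a radial weight is bounded on $L^p$, $p\ne2$, only under a doubling condition, and the positive projection needs reverse doubling as well \cite{PRa,LW}. On the other hand, radiality of $\mu$ cannot be dropped from Theorem \ref{thA} (Proposition \ref{prop:nonradial}).

We next describe all the weights for $\Proj$. A weight is a function $w:\X\to(0,\infty)$. We write $w(E)=\int_Ew\,d\mu$, $L^p(w)=L^p(w\,d\mu)$ and $\sigma=w^{1-p'}$. An integral operator is bounded on $L^p(w)$ if the norm inequality holds for finitely supported functions.

\begin{ltheorem}\label{thB}
Let $1<p<\infty$ and let $w$ be a weight. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Proj$ is bounded on $L^p(w)$.
\item[(b)] $\Proj^+$ is bounded on $L^p(w)$.
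\item[(c)] $w,\sigma\in L^1(\mu)$, and both $(w,p)$ and $(\sigma,p')$ satisfy the testing conditions \eqref{T1}--\eqref{T3}.
\end{enumerate}
\end{ltheorem}

The testing conditions, stated in Section \ref{sec2}, are explicit inequalities between sums of positive terms. The main point is that they follow from (a). The kernel $K$ changes sign and admits no lower bound of the size of $K_{\mathcal A_\Q}$, so the positive operators behind (c) have to be extracted from $\Proj$ indirectly.

The discrete version of the Bekoll\'e-Bonami class \cite{BB}, in the form introduced in \cite{CMR}, is the class $\BB_p$ of weights with
$$
[w]_{p}:=\sup_{Q\in\Q}\avg wQ\avg\sigma Q^{p-1}<\infty .
$$
Its role depends on the decay of $\mu$.

\begin{ltheorem}\label{thC}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] $\|\Proj^+\|_{L^p(w)\to L^p(w)}\le C_p[w]_p^{\max\{1,1/(p-1)\}}$, with $C_p$ depending only on $p$.
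\item[(b)] If $\inf_x\mu(x)/\mu(S_x)>0$, then $\Proj$ is bounded on $L^p(w)$ if and only if $w\in\BB_p$. Moreover, the exponent in (a) cannot be lowered for $\Proj$.
\item[(c)] If $\mu(x)/\mu(S_x)\to0$ as $|x|\to\infty$, then $\Proj$ is bounded on $L^p(w)$ for some $w\notin\BB_p$.
\end{enumerate}
\end{ltheorem}

Part (b) covers every $\mu_\alpha$. For these measures the estimate in (a) is due to \cite{CMR}, with a constant depending on $\alpha$. It improves the exponent $3/2$ obtained for $p=2$ in \cite{CDMRV}, and matches the sharp result in the disk \cite{PRe}. Finally, the endpoint bounds for $\Proj$ proved in \cite{CDMRV} extend to all finite radial measures.

\begin{ltheorem}\label{thD}
The following hold, with absolute constants.
\begin{enumerate}
\item[(a)] $\Proj$ and $\Proj^+$ map $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
\item[(b)] $\Proj$ maps $\BMO$ to $\BMO$ and $\Hone$ to $\Hone$.
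\end{enumerate}
\end{ltheorem}

Theorems \ref{thC}(a) and \ref{thD}(a) answer the question of \cite{DMV}. The mechanism behind Theorem \ref{thA} is a summation by parts over scales. It writes $\Proj$ as a sum of differences of nearly equal rank one projections, and the sizes of these differences form a Carleson sequence for every $\mu$.

Section \ref{sec1} contains the setting, the standard tools and the kernel estimates. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Section \ref{sec2}, and Theorem \ref{thD} in Section \ref{sec3}.

\section{Radial trees with general measures}\label{sec1}

\subsection{Radial trees and measures}
We write $x\le y$ if $y\in S_x$, and $x<y$ if $y\in U_x$. The vertices $x,y$ are \emph{comparable} if $x\le y$ or $y\le x$. Their last common ancestor is $x\wedge y$. Put
$$
N_n=q_0\cdots q_{n-1},\qquad m_n=\mu(\{|x|=n\}),\qquad M_n=\sum_{i\ge n}m_i,\qquad \eps_n=\frac{m_n}{M_n},
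$$
with $N_0=1$. Sequences are identified with radial functions, so that $\eps(x)=\eps_{|x|}$. If $|x|=n$, then
$$
\mu(S_x)=\frac{M_n}{N_n},\qquad \mu(U_x)=\frac{M_{n+1}}{N_n},\qquad \eps(x)=\frac{\mu(x)}{\mu(S_x)} .
$$
Since $q_n\ge2$,
\begin{equation}\label{eq:geom}
\mu(S_v)\le2^{|u|-|v|}\mu(U_u)\quad(u<v),\qquad\text{and so}\qquad\sum_{u<v}\frac1{\mu(U_u)}\le\frac1{\mu(S_v)} .
\end{equation}

A function is harmonic at $x$ if its value at $x$ is the mean of its values at the neighbors of $x$. The radial function
$$
r_n=\sum_{i>n}\frac1{N_i}
$$
is harmonic away from $o$, because $r_{n-1}-r_n=q_n(r_n-r_{n+1})$. It satisfies $r_{n+1}\le r_n/2$. Set $\psi_{-1}\equiv1$ and, for $j\geq 0$, $\psi_j(n)=\max\{1-r_n/r_j,0\}$. Thus $\psi_j(n)=0$ for $n\le j$, and $\frac12\le\psi_j(n)\le1$ for $n>j$. Therefore
\begin{equation}\label{eq:beta}
\beta_j:=\sum_{n\ge0}m_n\psi_j(n)^2\quad\text{satisfies}\quad \tfrac14M_{j+1}\le\beta_j\le M_{j+1},\qquad j\ge-1 .
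\end{equation}
The sequence $(\beta_j)$ is strictly decreasing, and we define
$$
\gamma_j=1-\beta_j/\beta_{j-1}\in(0,1),\qquad j\ge0 .
$$
By \eqref{eq:beta}, $\gamma_jM_{j+1}\le4(\beta_{j-1}-\beta_j)$. If $|v|=k$, telescoping gives the Carleson estimate
\begin{equation}\label{eq:carleson}
\sum_{u\in S_v}\gamma(u)\mu(U_u)=\frac1{N_k}\sum_{j\ge k}\gamma_jM_{j+1}\le4\mu(S_v).
\end{equation}

\subsection{Averaging operators}
Any two members of $\Q$ are nested or disjoint. Hence, for every finite measure $\lambda$, the maximal operator $\M_\lambda f(x)=\sup_{x\in Q\in\Q}\lambda(Q)^{-1}\int_Q|f|\,d\lambda$ has weak $(1,1)$ norm at most $1$ and $L^p(\lambda)$ norm at most $p'$. We write $\M=\M_\mu$. The next lemma is standard \cite{CMP,Moen}.

\begin{lemma}\label{lem:sparse}
Let $\Ss\subseteq\Q$ be sparse, and suppose that $\avg wQ\avg\sigma Q^{p-1}\le A$ for all $Q\in\Ss$. Then $\|\As\|_{L^p(w)\to L^p(w)}\le C_pA^{\max\{1,1/(p-1)\}}$.
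\end{lemma}

\begin{proof}
By duality we may assume $p\ge2$. H\"older's inequality gives $\mu(E)\le w(E)^{1/p}\sigma(E)^{1/p'}$ for every set $E$. Hence, for $Q\in\Ss$,
$$
\frac{\sigma(Q)w(Q)}{\mu(Q)}\le A\mu(Q)^{p-1}\sigma(Q)^{2-p}\le2^{p-1}A\,\sigma(E_Q)^{1/p}w(E_Q)^{1/p'} .
$$
It follows that $\int\As(f\sigma)\,gw\,d\mu\le2^{p-1}A\|\M_{\sigma\mu} f\|_{L^p(\sigma)}\|\M_{w\mu}g\|_{L^{p'}(w)}$ for $f,g\geq0$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $\lambda$ be a finite measure and let $Z\subseteq\X$ be such that $\lambda(U_z)\le\frac12\lambda(S_z)$ for all $z\in Z$. Then $\{U_z\}_{z\in Z}$ is sparse with respect to $\lambda$.
\end{lemma}

\begin{proof}
Let $E_z$ be $U_z$ minus the sets $U_{z'}$, where $z'$ runs over the minimal elements of $Z\cap U_z$. The sets $E_z$ are pairwise disjoint. The sectors $S_{z'}$ are disjoint subsets of $U_z$, so $\lambda(E_z)\ge\frac12\lambda(U_z)$.
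\end{proof}

We use two known results, valid for $1<p<\infty$. The first is the Carleson embedding theorem: if $\lambda$ is a finite measure, $a_x\ge0$ and $\sum_{x\in S_v}a_x\le C\lambda(S_v)$ for all $v$, then
$$
\sum_xa_x\Big(\frac1{\lambda(S_x)}\int_{S_x}|f|\,d\lambda\Big)^p\le C(p')^p\|f\|^p_{L^p(\lambda)} .
$$
The second is due to Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; see also \cite{Tr}.

\begin{theorem}\label{th:LSU}
Let $\lambda,\nu$ be finite Borel measures on $\mathbb R$, and let $a_I\ge0$ be indexed by the dyadic intervals. The operator $f\mapsto\sum_Ia_I(\int_If\,d\lambda)1_I$ is bounded from $L^p(\lambda)$ to $L^p(\nu)$ if and only if there is $C$ such that, for every dyadic $I$,
$$
\int\Big(\sum_{I'\subseteq I}a_{I'}\lambda(I')1_{I'}\Big)^pd\nu\le C\lambda(I),\qquad
\int\Big(\sum_{I'\subseteq I}a_{I'}\nu(I')1_{I'}\Big)^{p'}d\lambda\le C\nu(I).
$$
\end{theorem}

\subsection{The Bergman space}
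For $|v|=j$, let $\V_v$ be the space of functions $\psi_j\sum_ca_c1_{S_c}$, where $c$ runs over the children of $v$ and $\sum_ca_c=0$. The following decomposition is that of \cite{DMV,CDMRV}. We check that it holds for every finite radial measure.

\begin{lemma}\label{lem:basis}
The space of harmonic functions in $L^2(\mu)$ is the orthogonal sum of the constants and the spaces $\V_v$. The orthogonal projection $D_v$ onto $\V_v$ is given by
\begin{equation}\label{eq:Dv}
D_vf=\frac{M_{j+1}}{\beta_j}\,\psi_j\sum_c\big(\avg{f\psi_j}{S_c}-\avg{f\psi_j}{U_v}\big)1_{S_c},\qquad j=|v| .
\end{equation}
\end{lemma}

\begin{proof}
The elements of $\V_v$ are bounded, harmonic and supported in $U_v$. They are orthogonal to every function that is radial on $S_v$. This gives the orthogonality of the sum. Formula \eqref{eq:Dv} follows from $\|\psi_j1_{S_c}\|_2^2=\mu(S_c)\beta_j/M_{j+1}$.

Let $f\in L^2(\mu)$ be harmonic and orthogonal to all these spaces. Its means over the spheres centered at $o$ all equal $f(o)$, so $f(o)=0$. Suppose that $f(x)=0$ for $|x|\le j$, and let $c$ be a child of a vertex $v$ with $|v|=j$. Let $F_n$ be the mean of $f$ over $S_c\cap\{|x|=n\}$, and put $F_j=0$. Then $(q_n+1)F_n=F_{n-1}+q_nF_{n+1}$ for $n>j$, so $F_n=f(c)\psi_j(n)/\psi_j(j+1)$. Harmonicity at $v$ gives $\sum_cf(c)=0$. Pairing $f$ with $\psi_j\sum_cf(c)1_{S_c}\in\V_v$ yields $\sum_c|f(c)|^2=0$. By induction, $f=0$.
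\end{proof}

\subsection{Kernel estimates for $\Proj$}
In this subsection $x,y\in\X$ and
$$
v=x\wedge y,\quad a=|x|,\quad b=|y|,\quad k=|v|,\qquad G_j=G_j(a,b)=\frac{\psi_j(a)\psi_j(b)}{\beta_j} .
$$
If $|u|=j$, the kernel of $D_u$ at $(x,y)$ equals $(N_{j+1}-N_j)G_j$ for $u<v$, equals $-N_jG_j$ for $u=v$, and vanishes otherwise. Summing over $u$, and then summing by parts,
\begin{align}
K(x,y)&=G_{-1}+\sum_{0\le j<k}(N_{j+1}-N_j)G_j-N_kG_k\label{eq:K1}\\
&=\sum_{j=0}^kN_j(G_{j-1}-G_j).\label{eq:K2}
\end{align}
Note that $G_k=0$ when $x$ and $y$ are comparable. Since $K(x,\cdot)$ is bounded, $\Proj$ and $\Proj^+$ are defined on $L^1(\mu)$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item If $x,y$ are comparable, then $\frac1{8\mu(S_v)}\le K(x,y)\le\frac4{\mu(S_v)}$. Otherwise,
$$
-\frac4{\mu(U_v)}\le K(x,y)\le\frac4{\mu(S_v)}-\frac1{4\mu(U_v)} .
$$
\item $K=K_1-K_2$, where
$$
0\le K_1(x,y)\le4\sum_{u\le v}\frac{r(x)+r(y)}{r(u)\mu(S_u)},\qquad 0\le K_2(x,y)\le4\sum_{u:\,x,y\in U_u}\frac{\gamma(u)}{\mu(U_u)},
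$$
and $K_1(x,y)\ge\frac1{4\mu(S_v)}$ if $x,y$ are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $-1\le j<k$ we have $0\le G_j\le4/M_k$, and $G_{k-1}\ge1/(4M_k)$. The coefficients of these terms in \eqref{eq:K1} add up to $N_k$, and that of $G_{k-1}$ is at least $N_k/2$. If $x,y$ are not comparable, then $\frac14\le N_kG_k\,\mu(U_v)\le4$.

(2) Insert in \eqref{eq:K2} the identity
$$
G_{j-1}-G_j=\frac{\psi_{j-1}(a)\psi_{j-1}(b)-\psi_j(a)\psi_j(b)}{\beta_{j-1}}-\gamma_jG_j ,
$$
and let $K_1$ and $-K_2$ be the two resulting sums. For $n\ge j$ we have $0\le\psi_{j-1}(n)-\psi_j(n)\le r_n/r_j$. So the numerator lies between $0$ and $(r_a+r_b)/r_j$. It is at least $1/4$ if $j=\min\{a,b\}$. Now use \eqref{eq:beta}.
\end{proof}

Theorem \ref{thB} requires finer estimates, in terms of the positive operators
\begin{align*}
Hf(x)&=\avg f{S_x},& H^*f(x)&=\sum_{z\le x}\eps(z)f(z),\\
\Pi f(x)&=\sum_{u\le x}\frac{r(x)}{r(u)}\avg f{U_u},& Jf(x)&=\sum_{z<x}\eps(z)f(z).
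\end{align*}
Adjoints are taken with respect to $\mu$. The operator $H$ is the Hardy operator of the tree, and $\Pi$ is an operator of Poisson type. We also put $L=(1-\eps)\Pi+J\Pi$.

\begin{prop}\label{prop:twosided}
For every finitely supported $f\ge0$ and every $x\in\X$,
\begin{align}
\Proj^+f(x)&\le4(H+H^*)f(x)+16(L+L^*)f(x),\label{eq:upper}\\
\Pi f(x)&\le32\big(\Proj f(x)-\avg{\Proj f}{U_x}\big)+129(H+H^*)f(x)+\avg f{U_x}.\label{eq:lower}
\end{align}
\end{prop}

\begin{proof}
We compare kernels. The kernel of $H+H^*$ is at least $1/\mu(S_v)$ on comparable pairs.

\textbf{Proof of \eqref{eq:upper}.} If $x,y$ are comparable, the term $j=k$ of \eqref{eq:K2} is $N_kG_{k-1}\le4/\mu(S_v)$. All other terms, for any pair $x,y$, have $a,b>j$, and they correspond to the vertices $u$ with $x,y\in U_u$. Fix such a $j$. For $n\ge j$ put $\rho_n=\psi_j(n)/\psi_{j-1}(n)$, so that $0\le1-\rho_n\le r_n/r_j\le 1$. By the definition of $\beta_{j-1}$ and $\beta_j$,
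$$
G_{j-1}-G_j=\frac{\psi_{j-1}(a)\psi_{j-1}(b)}{\beta_{j-1}\beta_j}\sum_{n\ge j}m_n\psi_{j-1}(n)^2(\rho_n^2-\rho_a\rho_b).
$$
We have $|\rho_n^2-\rho_a\rho_b|\le|\rho_n-\rho_a|+|\rho_n-\rho_b|$. Also, $|\rho_n-\rho_a|$ is at most $r_{\min\{n,a\}}/r_j$ and vanishes for $n=a$. Hence
$$
\sum_{n\ge j}\frac{m_n}{M_j}|\rho_n-\rho_a|\le\sum_{j\le n<a}\eps_n\frac{r_n}{r_j}+(1-\eps_a)\frac{r_a}{r_j}=:\theta_j(a).
$$
By \eqref{eq:beta}, $N_j|G_{j-1}-G_j|\le16(\theta_j(a)+\theta_j(b))/\mu(U_u)$. Exchanging the order of summation gives $\sum_{u<x}\theta_{|u|}(|x|)\avg f{U_u}\le Lf(x)$. The terms with $\theta_j(b)$ give the adjoint.

\textbf{Proof of \eqref{eq:lower}.} Let $\widetilde K(x,y)=K(x,y)-\avg{K(\cdot,y)}{U_x}$. The constants and the spaces $\V_u$ with $u\not<x$ do not contribute to $\widetilde K(x,y)$. If $u<x$ and $|u|=j$, each element of $\V_u$ is a multiple of $\psi_j$ on $S_x$, and
$$
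\psi_j(x)-\avg{\psi_j}{U_x}=-\frac{d(x)}{r_j},\qquad d(x):=r(x)-\avg r{U_x}\in\big[\tfrac12r(x),r(x)\big].
$$
Put $t_j=\psi_j(b)/(r_j\beta_j)$. If $x,y$ are comparable, we obtain
$$
|\widetilde K(x,y)|=d(x)\sum_{0\le j<k}(N_{j+1}-N_j)t_j\le\frac4{\mu(S_v)} .
$$
In this case, by \eqref{eq:geom}, the kernel of $\Pi$ is at most $\mu(S_v)^{-1}+\mu(U_x)^{-1}1_{U_x}(y)$. This is consistent with \eqref{eq:lower}.

If $x,y$ are not comparable, then
$$
\widetilde K(x,y)=d(x)\Big(t_k+\sum_{0\le j<k}(N_{j+1}-N_j)(t_k-t_j)\Big).
$$
Here $b>k$, so $t_k\ge1/(2r_k\beta_k)$. For $j<k$ we have $\beta_j\ge\beta_k$, and therefore
$$
\beta_k(t_k-t_j)\ge\frac{\psi_k(b)}{r_k}-\frac{\psi_j(b)}{r_j}=\Big(\frac1{r_k}-\frac1{r_j}\Big)\Big(1-\frac{r_b}{r_k}-\frac{r_b}{r_j}\Big)\ge\frac1{8r_k} .
$$
Thus $\widetilde K(x,y)\ge r(x)/(16\,r(v)\mu(U_v))$. On the other hand, the kernel of $\Pi$ is
$$
\sum_{u\le v}\frac{r(x)}{r(u)\mu(U_u)}\le\frac{2r(x)}{r(v)\mu(U_v)}\le32\,\widetilde K(x,y).\qedhere
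$$
\end{proof}

\section{Sparse bounds and weights for $\Proj$}\label{sec2}

\subsection{Sparse domination}
Once Lemma \ref{lem:kernel} and \eqref{eq:carleson} are available, we can use a recursive stopping time of the kind found in \cite{La}.

\begin{proof}[Proof of Theorem \ref{thA}]
Assume $f\ge0$, and define
$$
\kappa_{S_u}=\frac{\avg{fr}{S_u}}{r(u)},\qquad\kappa_{U_u}=\gamma(u)\avg f{U_u} .
$$
Then $\kappa_Q\le\avg fQ$ for all $Q\in\Q$. Since $\sum_{u\le x}r(x)/r(u)\le2$, Lemma \ref{lem:kernel}(2) gives
\begin{equation}\label{eq:reduce}
\Proj^+f\le8\M f+4\sum_{Q\in\Q}\kappa_Q1_Q .
\end{equation}

Fix $R\in\Q$. Let $F_R$ be the sum of $\kappa_Q1_Q$ over those $Q\subseteq R$ with $\avg fQ\le4\avg fR$. The sectors contribute at most $2\int_Rf\,d\mu$ to the integral of $F_R$, again because $\sum_{u\le y}r(y)/r(u)\le2$. By \eqref{eq:carleson} we have $\sum_{U_u\subseteq R}\gamma(u)\mu(U_u)\le5\mu(R)$, where the extra $\mu(R)$ accounts for $R$ itself if it is a pruned sector. Therefore
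$$
\int F_R\,d\mu\le22\avg fR\,\mu(R).
$$
Let $\mathcal F(R)$ be the family of maximal $Q\in\Q$, $Q\subsetneq R$, such that
$$
\avg fQ>4\avg fR\qquad\text{or}\qquad\sum_{Q\subseteq Q'\subseteq R}\kappa_{Q'}>88\avg fR .
$$
The members of $\mathcal F(R)$ that satisfy the first condition have total measure at most $\mu(R)/4$. By maximality, the others lie in $\{F_R>88\avg fR\}$, which has measure at most $\mu(R)/4$.

Let $\Ss$ be the smallest family that contains $\X$ and contains $\mathcal F(R)$ whenever it contains $R$. It is sparse, with $E_R=R\setminus\bigcup\mathcal F(R)$.

The members of $\Q$ containing a given $x$ form a finite decreasing chain. Cut it into strings, starting a new string at each member of $\Ss$. In the string that starts at $R$, all averages of $f$ are at most $4\avg fR$, and the numbers $\kappa_Q$ add up to at most $88\avg fR$. Hence $\M f\le4\As f$ and $\sum_Q\kappa_Q1_Q\le88\As f$. We conclude by \eqref{eq:reduce}.
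\end{proof}

\begin{remark}
In general $\Ss$ has to depend on $f$. Suppose that one sparse family worked for all $f$, with any constant. Lemma \ref{lem:kernel}(1) with $x=y$ would give $\mu(S_x)^{-1}\lesssim\sum_{x\in Q\in\Ss}\mu(Q)^{-1}$. Multiplying by $\mu(S_x)^2$ and summing,
$$
\sum_{n\ge0}M_n=\sum_x\mu(S_x)\lesssim\sum_{Q\in\Ss}\frac1{\mu(Q)}\sum_{x\in Q}\mu(S_x)^2\le2\sum_{Q\in\Ss}\mu(Q)\le4\mu(\X).
$$
This is false for $m_n=(n+1)^{-2}$.
\end{remark}

\subsection{Characterization of the weights}
Given $p$ and $w$ with $w,\sigma\in L^1(\mu)$, define measures $W$ and $\nu$ on $\X$ by
$$
W(x)=\min\{w(x)\mu(x),\,w(U_x)\},\qquad\nu(x)=r(x)^pW(x).
$$
The \emph{testing conditions} for $(w,p)$ require a constant $C$ such that, for all $v\in\X$,
\begin{align}
\sum_{x\in S_v}\avg\sigma{S_x}^p\,w(x)\mu(x)&\le C\sigma(S_v),\tag{T1}\label{T1}\\
\sum_{x\in S_v}\Big(\sum_{v\le u\le x}\frac{\sigma(U_u)}{r(u)\mu(U_u)}\Big)^p\nu(x)&\le C\sigma(U_v),\tag{T2}\label{T2}\\
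\sum_{x\in U_v}\Big(\sum_{v\le u<x}\frac{\nu(S_u)}{r(u)\mu(U_u)}\Big)^{p'}\sigma(x)\mu(x)&\le C\nu(S_v).\tag{T3}\label{T3}
\end{align}
Those for $(\sigma,p')$ are obtained by exchanging $w$ with $\sigma$ and $p$ with $p'$, also in the definition of $W$ and $\nu$. Condition \eqref{T1} is the familiar condition for Hardy inequalities on trees \cite{ARS}.

\begin{lemma}\label{lem:testing}
Let $w,\sigma\in L^1(\mu)$. Then \eqref{T1} holds if and only if $H$ is bounded on $L^p(w)$. Conditions \eqref{T2} and \eqref{T3} both hold if and only if $\Pi$ is bounded from $L^p(w)$ to $\ell^p(W)$.
\end{lemma}

\begin{proof}
We have $\|f\sigma\|_{L^p(w)}=\|f\|_{L^p(\sigma)}$. The first claim follows from the Carleson embedding theorem in one direction, and from testing on $\sigma1_{S_v}$ in the other.

For the second, choose dyadic intervals $I_u$, $u\in\X$, so that the intervals of the children of $u$ are disjoint subsets of $I_u$ that do not cover it. Let $I_u'$ be the uncovered part. Place the mass $\nu(u)$ at a point of $I_u'$. Define $\lambda$ by placing the masses $\sigma(c)\mu(c)$ of the children $c$ of $u$ at distinct points of $I'_u$. Then $I_u$ carries the $\nu$-masses of $S_u$ and the $\sigma$-masses of $U_u$. Apply Theorem \ref{th:LSU} with $a_{I_u}=(r(u)\mu(U_u))^{-1}$ and all other coefficients zero. Its two conditions only need to be checked on the intervals $I_v$, where they are \eqref{T2} and \eqref{T3}.
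\end{proof}

In the next two results we assume that $\Proj$ is bounded on $L^p(w)$, with norm $\Lambda$. Since $K$ is symmetric, $\Proj$ is also bounded on $L^{p'}(\sigma)$ with norm $\Lambda$. Since $K(\cdot,o)=1/M_0$, both $w$ and $\sigma$ are integrable. Implicit constants may depend on $p$ and $\Lambda$.

We first recover the Hardy operator. On a suitably short range of levels, the negative part $K_2$ of the kernel is harmless, provided that the input is truncated in the manner of Maz'ya's capacitary arguments.

\begin{prop}\label{prop:hardy}
$H$ and $H^*$ are bounded on $L^p(w)$.
\end{prop}

\begin{proof}
Put $\omega_n=\sum_{j=0}^n2^{j-n}\gamma_j$. Call an interval of integers $[a,b]$ \emph{short} if $\sum_{a\le n<b}\omega_n\le1/32$. Single points are short.

\textbf{Step 1: short intervals.} Let $[a,b]$ be short, and let $g\ge0$ be supported in $\{a\le|x|\le b\}$. We claim that
\begin{equation}\label{eq:short}
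w(\{H^*g\ge1\})\le(8\Lambda)^p\|g\|^p_{L^p(w)} .
\end{equation}
The sectors $S_v$ with $|v|=a$ are disjoint, and $H^*$ preserves the property of being supported in $S_v$. So we may assume that $g$ is supported in one of them.

Let $h=\min\{H^*g,1\}$. Define $\tilde g$ by letting $\eps(x)\tilde g(x)$ be $h(x)$ minus the value of $h$ at the parent of $x$; this value is taken to be $0$ if $x=o$. Then $0\le\tilde g\le g$ and $H^*\tilde g=h$. Since $H1=1$, for every $u$ we have
$$
\int_{S_u}\tilde g\,d\mu=\int_{S_u}H^*(\tilde g1_{S_u})\,d\mu\le\mu(S_u).
$$
Consequently $\avg{\tilde g}{U_u}\le1$ for all $u$. Moreover, $\avg{\tilde g}{U_u}=0$ if $|u|\ge b$, and \eqref{eq:geom} gives $\avg{\tilde g}{U_u}\le2^{|u|-a}$ if $u<v$. If $a<b$, Lemma \ref{lem:kernel}(2) yields, on $S_v$,
$$
\Proj\tilde g\ge\frac h4-4\Big(\sum_{j<a}2^{j-a}\gamma_j+\sum_{a\le j<b}\gamma_j\Big)\ge\frac h4-4\sum_{a\le n<b}\omega_n\ge\frac h4-\frac18 .
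$$
If $a=b$, then $\tilde g$ is supported at $v$, and Lemma \ref{lem:kernel}(1) gives $\Proj\tilde g\ge h/8$ on $S_v$. In both cases $\Proj\tilde g\ge1/8$ on $\{H^*g\ge1\}$. This proves \eqref{eq:short}.

\textbf{Step 2: intervals on which $M_n$ does not halve.} Suppose that $a\le b$ and $M_b>M_a/2$. By \eqref{eq:beta}, $\sum_{a\le j<b}\gamma_j\le\log(\beta_{a-1}/\beta_{b-1})\le\log8$. Hence
$$
\sum_{a\le n<b}\omega_n\le2+2\log8<7 .
$$
Partition $[a,b]$ from left to right into maximal short intervals. On each of them except the last, the sum of the $\omega_n$ exceeds $1/32$. So there are at most $225$ of them. By \eqref{eq:short} and homogeneity,
\begin{equation}\label{eq:weak}
\|H^*g\|_{L^{p,\infty}(w)}\lesssim\|g\|_{L^p(w)}\qquad\text{if $g\geq0$ is supported in }\{a\le|x|\le b\}.
\end{equation}

\textbf{Step 3: summation.} Fix $v$. Put $a_0=|v|$, and let $a_{i+1}$ be the least $n$ with $M_n\le M_{a_i}/2$. Set
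$$
T_i=S_v\cap\{|x|\ge a_i\},\qquad A_i=T_i\setminus T_{i+1} .
$$
Estimate \eqref{eq:weak} applies to functions supported in $A_i$. On $T_{i+1}$ we have
$$
H^*1_{A_i}=\sum_{a_i\le n<a_{i+1}}\frac{m_n}{M_n}\ge\frac{M_{a_i}-M_{a_{i+1}}}{M_{a_i}}\ge\frac12 .
$$
So $w(T_{i+1})\lesssim w(A_i)$. Since the sets $A_i$ are disjoint, $\sum_iw(T_i)\lesssim w(S_v)$.

Now take $g=(Hw)^{p'-1}\sigma1_{A_i}$, and let $\Sigma_i=\int_{A_i}(Hw)^{p'}\sigma\,d\mu=\|g\|^p_{L^p(w)}$. This is a finite sum. Integrating \eqref{eq:weak} over $T_i$ by Kolmogorov's inequality,
$$
\Sigma_i=\int g\,Hw\,d\mu=\int_{T_i}(H^*g)\,w\,d\mu\lesssim\Sigma_i^{1/p}w(T_i)^{1/p'} .
$$
Thus $\sum_i\Sigma_i\lesssim\sum_iw(T_i)\lesssim w(S_v)$, which is \eqref{T1} for $(\sigma,p')$. By Lemma \ref{lem:testing}, $H$ is bounded on $L^{p'}(\sigma)$, that is, $H^*$ is bounded on $L^p(w)$. Exchanging $(w,p)$ and $(\sigma,p')$ gives the claim for $H$.
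\end{proof}

\begin{lemma}\label{lem:pruned}
Let $Y=\{v:\mu(U_v)\le\mu(S_v)/32\}$. Then $\avg w{U_v}\avg\sigma{U_v}^{p-1}\lesssim1$ for $v\in Y$. Moreover, for all $f\in L^p(w)$,
$$
\sum_{x\in\X}W(x)\avg{|f|}{U_x}^p\lesssim\|f\|^p_{L^p(w)} .
$$
\end{lemma}

\begin{proof}
Let $v\in Y$. Divide the children of $v$ into two groups, as evenly as possible, and let $E_1,E_2$ be the unions of their sectors. Then $\mu(E_i)\ge\mu(U_v)/3$. By Lemma \ref{lem:kernel}(1), $K\le-1/(8\mu(U_v))$ on $E_1\times E_2$ and on $E_2\times E_1$. Test $\Proj$ on finitely supported truncations of $1_{E_j}$ and of $\sigma1_{E_j}$. For $i\ne j$ this gives
$$
w(E_i)\le(24\Lambda)^pw(E_j),\qquad w(E_i)\sigma(E_j)^{p-1}\le(8\Lambda\mu(U_v))^p .
$$
The first inequality shows that $w(U_v)\lesssim w(E_i)$ for both $i$. Choosing $j$ with $\sigma(E_j)\ge\sigma(U_v)/2$ in the second proves the first claim.

By Lemma \ref{lem:light}, $\Ss=\{U_v\}_{v\in Y}$ is sparse. So Lemma \ref{lem:sparse} gives
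$$
\sum_{x\in Y}w(U_x)\avg{|f|}{U_x}^p\le\|\As|f|\|^p_{L^p(w)}\lesssim\|f\|^p_{L^p(w)} .
$$
If $x\notin Y$, then $\avg{|f|}{U_x}\le32\,H|f|(x)$. We use $W(x)\le w(x)\mu(x)$ and Proposition \ref{prop:hardy} for these terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Clearly (b) implies (a).

\textbf{(a) implies (c).} By symmetry it suffices to consider $(w,p)$. Proposition \ref{prop:hardy} gives \eqref{T1}. Take $\ell^p(W)$ norms in \eqref{eq:lower}. The terms $\Proj f$, $Hf$ and $H^*f$ are controlled because $W(x)\le w(x)\mu(x)$. The two averages over $U_x$ are controlled by Lemma \ref{lem:pruned}, applied to $\Proj f$ and to $f$. So $\Pi$ is bounded from $L^p(w)$ to $\ell^p(W)$, and Lemma \ref{lem:testing} gives \eqref{T2} and \eqref{T3}.

\textbf{(c) implies (b).} By Lemma \ref{lem:testing} and duality, $H$ and $H^*$ are bounded on $L^p(w)$, and $\Pi$ is bounded from $L^p(w)$ to $\ell^p(W)$. We claim that $J$ and multiplication by $1-\eps$ are bounded from $\ell^p(W)$ to $L^p(w)$. Then $L$ is bounded on $L^p(w)$. By symmetry it is bounded on $L^{p'}(\sigma)$, so $L^*$ is bounded on $L^p(w)$, and \eqref{eq:upper} gives (b).

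Since $H1_{U_x}(x)=1-\eps(x)$, we have $(1-\eps(x))^pw(x)\mu(x)\lesssim w(U_x)$. The left side is also at most $w(x)\mu(x)$, so it is $\lesssim W(x)$. This proves the claim for $1-\eps$.

For $J$, let $Z=\{z:w(U_z)<w(z)\mu(z)\}$ and $g\ge0$. If $g$ vanishes on $Z$, then $\|g\|_{\ell^p(W)}=\|g\|_{L^p(w)}$, and we use $Jg\le H^*g$. If $g$ is supported in $Z$, then $Jg\le\sum_{z\in Z}g(z)1_{U_z}$. By Lemma \ref{lem:light}, $\{U_z\}_{z\in Z}$ is sparse with respect to $w\,d\mu$. Hence, for $h\ge0$,
$$
\int(Jg)\,hw\,d\mu\le\sum_{z\in Z}g(z)w(U_z)\inf_{U_z}\M_{w\mu}h\le2^{1/p'}\|g\|_{\ell^p(W)}\|\M_{w\mu}h\|_{L^{p'}(w)} .
$$
The claim follows by duality.
\end{proof}

\subsection{Bekoll\'e-Bonami weights}
The example in part (b) below adapts the power weights that give sharpness in the disk \cite{PRe}.

\begin{proof}[Proof of Theorem \ref{thC}]
Part (a) follows from Theorem \ref{thA} and Lemma \ref{lem:sparse}.

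\textbf{Part (b): necessity.} Let $\eps_*=\inf_n\eps_n>0$, and suppose that $\Proj$ is bounded on $L^p(w)$. Since $H^*1_{\{x\}}=\eps(x)1_{S_x}$, Proposition \ref{prop:hardy} gives $w(S_x)\lesssim\eps_*^{-p}w(x)\mu(x)$. Condition \eqref{T1} gives $w(x)\mu(x)\avg\sigma{S_x}^p\lesssim\sigma(S_x)$. Together these yield $\avg w{S_x}\avg\sigma{S_x}^{p-1}\lesssim\eps_*^{-p}$. The same bound follows for $U_x$ if $x\notin Y$, and Lemma \ref{lem:pruned} covers $x\in Y$.

\textbf{Part (b): sharpness.} Fix a ray $o=v_0<v_1<\cdots$ with $|v_k|=k$. Let $0<\delta\le1/256$ and $t=1-\delta$. Define $w=\sigma^{1-p}$ by
$$
\sigma(v_k)=\frac{t^k}{\mu(S_{v_k})},\qquad\sigma=\frac{t^k}{\mu(U_{v_k})}\quad\text{on }U_{v_k}\setminus S_{v_{k+1}} .
$$
If $Q$ is $S_{v_k}$ or $U_{v_k}$, then $t^k/(2\delta)\le\sigma(Q)\le2t^k/\delta$. By \eqref{eq:geom} and $2t\geq1$, we also have $\sigma\ge t^k/\mu(Q)$ on $Q$. On every other member of $\Q$, $\sigma$ is constant. Hence $[w]_p\le(2/\delta)^{p-1}$.

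By Lemma \ref{lem:kernel}(1) and \eqref{eq:geom},
$$
\Proj\sigma(v_k)\ge\frac{\sigma(S_{v_k})}{8\mu(S_{v_k})}-4\sum_{l<k}\frac{t^l}{\mu(U_{v_l})}\ge\Big(\frac1{16\delta}-8\Big)\sigma(v_k)\ge\frac{\sigma(v_k)}{32\delta} .
$$
Now $\sum_k\sigma(v_k)\mu(v_k)\ge\eps_*/\delta$, while $\|\sigma\|^p_{L^p(w)}=\sigma(\X)\le2/\delta$. So the norm of $\Proj$ on $L^p(w)$ is at least $(\eps_*/2)^{1/p}/(32\delta)$. Letting $\delta\to0$ shows that the exponent is at least $1/(p-1)$. The norm on $L^{p'}(\sigma)$ is the same, and $[\sigma]_{p'}\le2/\delta$. As $p$ is arbitrary, the exponent is also at least $1$.

\textbf{Part (c).} We have $\beta_{j-1}-\beta_j\le2\sum_{n\ge j}m_nr_n/r_j$. So $\gamma_j\le8\sum_{n\ge j}2^{j-n}\eps_n$, which tends to $0$. Since $\sum_nm_n\psi_{j-1}(n)\psi_j(n)\ge\beta_j$, expanding the square gives
$$
\sum_{a,b\ge0}m_am_b\,|G_{j-1}(a,b)-G_j(a,b)|^2\le2-2\beta_j/\beta_{j-1}=2\gamma_j .
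$$
For $|v|=k$, let $E_v$ be the union of the sectors of $\lfloor q_k/2\rfloor$ children of $v$. If $y\in E_v$ and $x\notin E_v$, then \eqref{eq:K2} reads
$$
K(x,y)=\sum_{u\le v}1_{S_u}(x)\,N_{|u|}\big(G_{|u|-1}-G_{|u|}\big)(|x|,|y|).
$$
The term with $|u|=j$ has Hilbert-Schmidt norm at most $(2\gamma_jN_j/N_k)^{1/2}$ on $S_u\times S_v$. By symmetry of $K$, the commutator $[1_{E_v},\Proj]$ therefore has $L^2(\mu)$ norm at most $2\sum_{j\le k}(2^{j-k+1}\gamma_j)^{1/2}$. This tends to $0$ as $k\to\infty$. By part (a) with $w=1$ and interpolation, so does its $L^p(\mu)$ norm.

Choose vertices $v_i$, $i\ge1$, with disjoint sectors and with $\|[1_{E_{v_i}},\Proj]\|_{L^p(\mu)\to L^p(\mu)}\le4^{-i}$. Put
$$
\phi=1+\sum_{i\ge1}(2^i-1)1_{E_{v_i}},\qquad w=\phi^p .
$$
Then $\|\phi\Proj f\|_p\le\|\Proj(\phi f)\|_p+\|f\|_p\lesssim\|\phi f\|_p$, so $\Proj$ is bounded on $L^p(w)$. But $\avg w{U_{v_i}}\ge2^{ip}/3$ and $\avg\sigma{U_{v_i}}\ge1/2$, so $w\notin\BB_p$.
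\end{proof}

\section{Endpoint estimates}\label{sec3}

\subsection{Endpoint results for $\Proj$}
As in \cite{CDMRV}, $\Hone$ and $\BMO$ are the martingale spaces of the filtration whose $k$-th partition consists of the points $x$ with $|x|<k$ and the sectors $S_x$ with $|x|=k$. We include the term $|\avg f\X|$ in both norms, and normalize $\mu(\X)=1$; this does not change $\Proj$. Define
$$
\|f\|_*=\sup_{x\in\X}\ \max_R\ \big\langle|f-\avg f{S_x}|^2\big\rangle_R^{1/2},
$$
where $R$ is either $\{x\}$ or the sector of a child of $x$. By the martingale John-Nirenberg and Fefferman theorems \cite{Ga}, $\|f\|_{\BMO}\sim|\avg f\X|+\|f\|_*$ and $(\Hone)^*=\BMO$, with absolute constants.

\begin{proof}[Proof of Theorem \ref{thD}]
\textbf{Weak type bound.} By Theorem \ref{thA} it is enough to recall the usual argument for $\As$. Let $0\le f\in L^1(\mu)$ and $s>0$, and assume that $E=\{\As f>s\}$ is nonempty. Put $\tau=2\|f\|_1/\mu(E)$. The set $E'=E\cap\{\M f\le\tau\}$ has measure at least $\mu(E)/2$, and every $Q$ that meets it has $\avg fQ\le\tau$. Therefore
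$$
\frac s2\mu(E)\le\int_{E'}\As f\,d\mu\le2\int\min\{\M f,\tau\}\,\M1_E\,d\mu\le4(2\tau\|f\|_1)^{1/2}\mu(E)^{1/2}=8\|f\|_1 .
$$

\textbf{$\BMO$ bound.} We have $\avg{\Proj f}\X=\avg f\X$. Since $D_v$ annihilates constants, \eqref{eq:Dv} shows that on the sector of each child of $v$ the function $D_vf$ is $\psi_{|v|}$ times a constant of modulus at most $8\|f\|_*$. Fix $x$. On $S_x$ write
$$
\Proj f=F+D_xf+\sum_{v\in U_x}D_vf,\qquad F=\avg f\X+\sum_{v<x}D_vf .
$$
The oscillation of $F$ on $S_x$ is at most $8\|f\|_*\sum_{v<x}r(x)/r(v)\le8\|f\|_*$. The other two terms vanish at $x$ and have mean zero on $S_x$, and $|D_xf|\le8\|f\|_*$. If $c$ is a child of $x$, then on $S_c$ the last term is an orthogonal projection of $(f-\avg f{S_x})1_{S_c}$. Its quadratic mean over $S_c$ is thus at most $\|f\|_*$. Altogether, $\|\Proj f\|_*\le17\|f\|_*$.

\textbf{$\Hone$ bound.} Let $f\in L^2(\mu)$, which is dense in $\Hone$, and let $g\in\BMO$. Then
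$$
|\langle\Proj f,g\rangle|=|\langle f,\Proj g\rangle|\lesssim\|f\|_{\Hone}\|g\|_{\BMO} .
$$
Taking the supremum over $g$ finishes the proof.
\end{proof}

\subsection{Nonradial measures}
The one assumption made on the finite measure $\mu$ cannot be omitted.

\begin{prop}\label{prop:nonradial}
Every radial tree carries a finite measure $\lambda$ of full support whose Bergman projector is unbounded on $L^p(\lambda)$ for all $p\in(1,\infty)\setminus\{2\}$.
\end{prop}

\begin{proof}
Let $\mu$ be the radial measure with $m_n=(n+1)^{-2}$, and fix a ray $(v_j)_{j\geq0}$ from $o$. Put
$$
h=2+\sum_{j\ge0}\psi_j\big(N_{j+1}1_{S_{v_{j+1}}}-N_j1_{S_{v_j}}\big)=1+\sum_{j\ge0}N_j(\psi_{j-1}-\psi_j)1_{S_{v_j}} .
$$
Both sums are finite at each point. The $j$-th term of the first one belongs to $\V_{v_j}$, so $h$ is harmonic. The second shows that $h\ge1$ and $h(v_n)\ge N_n/2$.

Let $d\lambda=h^{-1}d\mu$. The mean value property gives $\int h^2\,d\lambda=\mu(\X)h(o)<\infty$. It also gives $\int fh\,d\lambda=\mu(\X)f(o)$ for every harmonic $f\in L^2(\lambda)$. So the Bergman projector of $\lambda$ maps $1_{\{o\}}$ to a nonzero multiple of $h$. For $p>2$,
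$$
\int h^p\,d\lambda\ge\sum_{n\ge0}\frac{(N_n/2)^{p-1}}{(n+1)^2N_n}=\infty .
$$
The case $p<2$ follows by duality.
\end{proof}

\begin{thebibliography}{CDMRV24}

\bibitem[ARS02]{ARS}
N. Arcozzi, R. Rochberg and E. Sawyer.
Carleson measures for analytic Besov spaces.
\emph{Rev. Mat. Iberoamericana}, 18:443--510, 2002.

\bibitem[BB78]{BB}
D. Bekoll\'e and A. Bonami.
In\'egalit\'es \`a poids pour le noyau de Bergman.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 286:775--778, 1978.

\bibitem[CCPS16]{CCPS}
J. M. Cohen, F. Colonna, M. A. Picardello and D. Singman.
Bergman spaces and Carleson measures on homogeneous isotropic trees.
\emph{Potential Anal.}, 44:745--766, 2016.

\bibitem[CDMRV24]{CDMRV}
J. M. Conde-Alonso, F. De Mari, M. Monti, E. Rizzo and M. Vallarino.
Endpoint estimates and sparse domination in nonhomogeneous trees.
arXiv:2410.23047, 2024.

\bibitem[CMP12]{CMP}
D. Cruz-Uribe, J. M. Martell and C. P\'erez.
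Sharp weighted estimates for classical operators.
\emph{Adv. Math.}, 229:408--441, 2012.

\bibitem[CMR26]{CMR}
J. M. Conde-Alonso, M. Monti and E. Rizzo.
Almost sparse operators and Bergman projectors on trees.
arXiv:2610.08211, 2026.

\bibitem[DMV24]{DMV}
F. De Mari, M. Monti and M. Vallarino.
Harmonic Bergman projectors on homogeneous trees.
\emph{Potential Anal.}, 61:153--182, 2024.

\bibitem[Gar73]{Ga}
A. M. Garsia.
\emph{Martingale inequalities: seminar notes on recent progress}.
W. A. Benjamin, 1973.

\bibitem[Lac17]{La}
M. T. Lacey.
An elementary proof of the $A_2$ bound.
\emph{Israel J. Math.}, 217:181--195, 2017.

\bibitem[LSU09]{LSU}
M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero.
Two weight inequalities for discrete positive operators.
arXiv:0911.3437, 2009.

\bibitem[LW26]{LW}
Y. Li and Z. Wang.
Strong and weak-type estimates for radial weighted Bergman projections.
arXiv:2607.10742, 2026.

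\bibitem[Moe12]{Moen}
K. Moen.
Sharp weighted bounds without testing or extrapolation.
\emph{Arch. Math.}, 99:457--466, 2012.

\bibitem[OS26]{OS}
A. Ottazzi and F. Santagati.
Harmonic Bergman spaces on locally finite trees.
\emph{Ann. Mat. Pura Appl.}, 2026. arXiv:2505.03479.

\bibitem[PR13]{PRe}
S. Pott and M. C. Reguera.
Sharp B\'ekoll\'e estimates for the Bergman projection.
\emph{J. Funct. Anal.}, 265:3233--3244, 2013.

\bibitem[PR21]{PRa}
J. \'A. Pel\'aez and J. R\"atty\"a.
Bergman projection induced by radial weight.
\emph{Adv. Math.}, 391:107950, 2021.

\bibitem[Tre12]{Tr}
S. Treil.
A remark on two weight estimates for positive dyadic operators.
arXiv:1201.1455, 2012.

\end{thebibliography}

\end{document}
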